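\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\begin{frontmatter}
\title{Higher regularity of free boundaries for parabolic obstacle problems with data measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the free boundary theorems of Caffarelli and of Kinderlehrer and Nirenberg for quasilinear parabolic obstacle problems with no regularity of the data in time. Near a regular point, the free boundary is smooth in space, although it may be no better than $C^{1/2}$ in time. We also show that smoothness in space fails for convex fully nonlinear equations measurable in time, already in two space dimensions.
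\end{abstract}
\end{frontmatter}

\section{Introduction}\label{S1}
We are concerned with the free boundary in the parabolic obstacle problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t-a^{ij}(x,t,u,Du)u_{ij}=-f(x,t,u,Du)\chi_{\{u>0\}}&&\mbox{in }\cC_1;\\
&u\geq 0&&\mbox{in }\cC_1,
\end{aligned}\right.
\end{equation}
where $\cC_r=B_r\times(-r^2,r^2)\subset\R^{n+1}$ (see Notation \ref{no}). Set $\Omega=\{u>0\}$ and $\Gamma=\partial\Omega\cap\cC_1$. The functions $a^{ij}(x,t,z,p)$ and $f(x,t,z,p)$ are \emph{only measurable in $t$}. They are $C^k$ in $(x,z,p)$ for some $k\geq1$, and for every $t$,
\begin{equation}\label{hyp}
\lambda I\leq (a^{ij})\leq\Lambda I,\qquad f\geq\lambda>0,\qquad
\|(a,f)\|_{C^1_{x,z,p}}\leq K,\qquad \|(a,f)\|_{C^k_{x,z,p}}\leq K_k.
\end{equation}
Solutions are strong solutions with $\|u\|_{W^{2,1}_{n+3}(\cC_1)}\leq K$. Only the values of the data near $(z,p)=0$ matter near $\Gamma$, so linear equations with lower order terms are included.

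The classical theory has two parts. Caffarelli \cite{C77} proved that the free boundary is $C^1$ where the contact set is thick, and Kinderlehrer and Nirenberg \cite{KN} proved that it is then smooth. The first part was extended to solutions with no sign or monotonicity by Caffarelli, Petrosyan and Shahgholian \cite{CPS}, to Dini continuous right-hand sides by Lindgren and Monneau \cite{LM}, and to fully nonlinear operators in \cite{AK,FS}. The second part can also be derived from higher order boundary Harnack inequalities (see \cite{BG,DS,Ku}). Lian and Zhang \cite{LZ} derived it from boundary pointwise estimates, for fully nonlinear operators which are smooth in $(x,t)$ and free boundaries which are $C^{1,\alpha}$. For recent work on the singular set, including smooth time dependent diffusions, see \cite{FRS,Lo,MR}.

For equations without obstacle, it has long been known that interior regularity in space requires no regularity of the coefficients in time (see Brandt \cite{Br}, Lieberman \cite{Li92} and Krylov \cite{Kr}). It is natural to ask whether the same is true of free boundaries. To our knowledge this has been open even for $u_t-\Delta u=-f(t)\chi_{\{u>0\}}$. In all the works above, the data are continuous in time, and the blow-up at a regular point is a stationary half-space solution. With measurable data, blow-ups need not be homogeneous or stationary, $D^2u$ need not be continuous in $\bar\Omega$, and $\Gamma$ need not be flat at any scale. Thus $\Gamma$ cannot be treated as a perturbation of a hyperplane.

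We show that the answer is yes for quasilinear equations and no for fully nonlinear ones. For the positive result, the hyperplane is replaced by a moving hyperplane $\{x_n=\gamma(t)\}$, where $\gamma$ is $C^{1/2}$ with no smallness. The main point is that the quotient of two solutions vanishing on such a boundary still satisfies a Lipschitz estimate in space. This comes from log-concavity and a two-point maximum principle. For the negative result, we show that a nonlinear diffusion can turn a small difference between two profiles of $u$ into a difference of fixed size at a smaller scale, and we iterate.

The following definition of a regular point does not refer to the shape of a blow-up.

\begin{definition}\label{dreg}
A point $X_0\in\Gamma$ is \emph{regular} if $u_e\geq\kappa\sqrt u$ in a neighborhood of $X_0$ for some unit vector $e\in\R^n$ and some $\kappa>0$.
\end{definition}

The set of regular points is relatively open. Near such a point $\Gamma$ is a parabolic Lipschitz graph and $u$ is comparable to the square of the distance to the contact set (see \eqref{geom}). Our first result is the following.

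\begin{theorem}[$C^{k,\alpha}$ regularity of free boundaries]\label{T1}
Let $u$ be a solution of \eqref{eq} with $0\in\Gamma$, and let $\delta>0$. There exist $r_0,c>0$, depending only on $n,\lambda,\Lambda,K$ and $\delta$, with the following property. Suppose that for some $0<r\leq r_0$,
\begin{equation}\label{thick}
|\{u(\cdot,0)=0\}\cap B_r|\geq\delta|B_r|\quad\mbox{and}\quad \sup_{B_r}u(\cdot,0)\geq\delta r^2.
\end{equation}

Then $0$ is a regular point and, after a rotation in $x$,
\[
\Omega\cap\cC_{cr}=\{x_n>\varphi(x',t)\}\cap\cC_{cr}.
\]
For every $0<\alpha<1$, the function $\varphi_r(x',t)=\varphi(rx',r^2t)/r$ satisfies
\begin{equation}\label{est}
[\varphi_r]_{C^{0,1}}+\sum_{j=1}^k\|D^j_{x'}\varphi_r\|_{C^{\alpha}}\leq C\quad\mbox{in }\{|(x',t)|<c\},
\end{equation}
where the norms are parabolic and $C$ depends only on $n,\lambda,\Lambda,K,\delta,k,K_k$ and $\alpha$. In particular, if \eqref{hyp} holds for every $k$, then $\varphi$ is $C^\infty$ in $x'$, uniformly in $t$.
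\end{theorem}

\begin{remark}
Condition \eqref{thick} involves one time and one scale, and no sign of $u_t$ is assumed. Conversely, at a regular point it holds for some $\delta$ and all small $r$. The solution $u=(-t)_+$ shows that its second half is needed.
\end{remark}

\begin{remark}\label{rsharp}
The $C^{1/2}$ bound in time contained in \eqref{est} is optimal. Let $n=1$, $a=1$, $f=1/2$ for $t<0$ and $f=2/3$ for $t>0$. The solution equal to $x_+^2/4$ for $t\leq0$ is self-similar, and its free boundary is $x=c_*\sqrt{t_+}$ with $c_*>0$ (see Section \ref{S52}).
\end{remark}

From Theorem \ref{T1} we deduce the analogue of Caffarelli's alternative.

\begin{theorem}[Alternative]\label{T2}
Let $u$ be a solution of \eqref{eq}. There is a set $Z\subset\Gamma$ of parabolic Hausdorff dimension at most $n$ such that every $(x_0,t_0)\in\Gamma\setminus Z$ either is regular or satisfies
\[
\liminf_{r\to0}\frac{|\{u(\cdot,t_0)=0\}\cap B_r(x_0)|}{|B_r|}=0.
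\]
For almost every $t$, the slice $\{x:(x,t)\in Z\}$ has Hausdorff dimension at most $n-2$ (and is empty if $n=1$).
\end{theorem}

\begin{remark}
The regular part of $\Gamma$ has parabolic dimension $n+1$. The bound for $Z$ is attained by $u=(-t)_+$. We do not address the finer structure of the nonregular points, or analyticity in space.
\end{remark}

The higher regularity rests on a boundary pointwise estimate for the linear operator $L=\partial_t-a^{ij}(x,t,u,Du)\partial_{ij}$. In it, $u_n$ takes the place of the linear function $x_n$.

\begin{theorem}[Boundary pointwise $C^{1,\alpha}$ expansion]\label{T3}
Let $u$ be a solution of \eqref{eq} with $0\in\Gamma$ and $u_n\geq\kappa\sqrt u$ in $\cC_1$. Let $0<\alpha<1$ and $p=(n+2)/(1-\alpha)$. Suppose that $v\in C(\overline{\Omega_1})\cap W^{2,1}_{p,loc}(\Omega_1)$ vanishes on $\Gamma$ and
\[
\|v\|_{L^\infty(\Omega_1)}+\|Lv\|_{L^p(\Omega_1)}\leq1.
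\]

Then there exists a constant $b$ such that $|b|\leq C$ and
\begin{equation}\label{exp}
|v(X)-bu_n(X)|\leq C|X|^{1+\alpha},\quad\forall\,X\in\Omega_1,
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,K,\kappa$ and $\alpha$.
\end{theorem}

\begin{remark}
What matters is that $\alpha$ may be arbitrarily close to $1$, since a small exponent would not control the products that appear when the equation is differentiated twice. Such exponents were known for domains which are $C^1$ or sufficiently flat in the parabolic sense (see Kukuljan \cite{Ku} and Torres-Latorre \cite{TL}).
\end{remark}

When the data are smooth in time, higher regularity holds for fully nonlinear equations too \cite{AK,KN,LZ}. Our last theorem shows that Theorem \ref{T1} has no such extension.

\begin{theorem}[Failure for fully nonlinear equations]\label{T4}
Let $n=2$. There exist a measurable function $\Phi(s,t)$ and a strong solution $u\geq0$ of
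\[
u_t-\Phi(\Delta u,t)=-\chi_{\{u>0\}}\quad\mbox{in }\R^2\times(-1,1)
\]
with the following properties:

(i) $\Phi(\cdot,t)$ ranges over a finite set of smooth convex functions, with $\Phi(0,t)=0$ and $0<\lambda\leq\Phi_s\leq\Lambda$;

(ii) $u_t$ and $\Delta u$ are bounded, and $c(x_2-\varphi)_+^2\leq u\leq C(x_2-\varphi)_+^2$ for a function $\varphi(x_1,t)$ which is Lipschitz in $x_1$ and $C^{1/2}$ in $t$;

(iii) for some integer $k$, $\varphi(\cdot,0)$ is not $C^k$ in any neighborhood of $0$.
\end{theorem}

\begin{remark}
By (ii), $u\in W^{2,1}_{p,loc}$ for all $p<\infty$, and \eqref{thick} holds at every free boundary point and every scale with the same $\delta$. The operator does not depend on $x$. The constants $k$ and $\Lambda/\lambda$ come from a compactness argument and are not explicit.
\end{remark}

We prove the Lipschitz regularity of the free boundary and Theorem \ref{T2} in Section \ref{S2}. Theorem \ref{T3} is proved in Section \ref{S3} and Theorem \ref{T1} in Section \ref{S4}. Section \ref{S5} contains the counterexample and is independent of the other sections. We use the following notation.

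\begin{notation}\label{no}~
\begin{enumerate}
\item $X=(x,t)=(x',x_n,t)$ and $|X|=\max\{|x|,|t|^{1/2}\}$. H\"older norms and distances in $\R^{n+1}$ refer to this metric.
\item $Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $\cC_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. We omit $X_0$ if $X_0=0$.
\item $\Omega_r=\Omega\cap Q_r$, and $d(X)$ is the distance from $X$ to $\{u=0\}$. The symbols $\Omega,\Gamma,d$ refer to the solution under consideration.
\item $D$ denotes derivatives in space only, $u_i=\partial u/\partial x_i$ and $u_e=e\cdot Du$.
\item The rescaling of $u$ at $X_0$ by $r$ is $u(x_0+rx,t_0+r^2t)/r^2$.
\item Universal constants depend only on $n,\lambda,\Lambda$ and $K$. We write $A\simeq B$ if $cA\leq B\leq CA$.
\item $\erf(s)=\frac{2}{\sqrt\pi}\int_0^se^{-z^2}dz$.
\end{enumerate}
\end{notation}

\section{Lipschitz regularity of free boundaries}\label{S2}

The aim of this section is to show that \eqref{thick} implies $u_e\geq\kappa\sqrt u$. We follow Caffarelli's scheme of convexity and directional monotonicity \cite{C77,C98,CPS}. Two additional arguments (Lemma \ref{Lsudden} and the second half of Theorem \ref{TLip}) make up for the lack of a monotonicity formula and of an equation for $u_t$.

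\subsection{Basic estimates}

Let $L=\partial_t-a^{ij}(x,t)\partial_{ij}$ have measurable coefficients with ellipticity constants $\lambda,\Lambda$. We use the following known facts about functions $v\in W^{2,1}_{n+1,loc}$.

(L1) If $\mathcal O\subset Q_1$ is relatively open, $v\in C(\bar{\mathcal O})$, $v\geq0$ on $\bar{\mathcal O}\setminus\mathcal O$ and $Lv\geq-\psi$ in $\mathcal O$, then $v\geq-C\|\psi\|_{L^{n+1}(\mathcal O)}$. The Harnack inequality and the interior H\"older estimate of Krylov and Safonov also hold (see \cite[Chapter VII]{Li}).

(L2) Suppose that $a^{ij}$ is $C^\sigma$ in $x$, uniformly in $t$, where $0<\sigma<1$. Then for $n+1\leq p<\infty$,
\[
\begin{aligned}
\|v\|_{W^{2,1}_p(Q_{1/2})}&\leq C\big(\|v\|_{L^\infty(Q_1)}+\|Lv\|_{L^p(Q_1)}\big),\\
\|D^2v\|_{L^\infty(Q_{1/2})}&\leq C\big(\|v\|_{L^\infty(Q_1)}+\sup_t\|Lv(\cdot,t)\|_{C^\sigma(B_1)}\big)
\end{aligned}
\]
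(see \cite{Kr} and \cite{Br,Li92} respectively).

(L3) If $a^{ij}=a^{ij}(t)$, $v$ is continuous in $Q_1$ and $Lv=0$, then $v(\cdot,t)$ is real analytic for $-1<t\leq0$. This follows by iterating the interior gradient estimate (see \cite{Ko}).

\begin{lemma}[$C^{1,1}$ regularity]\label{LC11}
Let $u$ be a solution of \eqref{eq} with $u(0)=0$. Then $|D^2u|+|u_t|\leq M$ in $\cC_{1/4}$, where $M$ is universal.
\end{lemma}
\begin{proof}
Take any zero of $u$ in $\cC_{1/2}$, translate it to the origin and set $S(r)=\sup_{\cC_r}u$. Let $R\geq2$ and $r\leq1/(4R)$. Since $u\geq0$ and $|Lu|\leq K$, the Harnack inequality gives $u(\cdot,-2r^2)\leq C_Rr^2$ in $B_{Rr}$. The function
\[
\psi=\big(|x|^2+(2n+4)\Lambda(t+2r^2)\big)^2
\]
satisfies $L\psi\geq0$ for $t>-2r^2$. Comparing $u$ with $C_Rr^2+K(t+2r^2)+S(Rr)(Rr)^{-4}\psi$ in $B_{Rr}\times(-2r^2,r^2)$, we get
\[
S(r)\leq C_Rr^2+CR^{-4}S(Rr)
\]
with $C$ independent of $R$. Fix $R$ with $CR^{-2}\leq1/2$. Iteration gives $S(r)\leq Cr^2$ for $r\leq1/2$.

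By the Sobolev embedding, $u$ and $Du$ are H\"older continuous. Thus $a^{ij}(x,t,u,Du)$ and $f(x,t,u,Du)$ are H\"older in $x$. For $X\in\Omega\cap\cC_{1/4}$ we have $u\leq Cd(X)^2$ in $\cC_{d(X)}(X)\subset\Omega$, and the rescaled form of (L2) gives the bound near $X$. On $\{u=0\}$, both $D^2u$ and $u_t$ vanish almost everywhere.
\end{proof}

In particular, $a^{ij}(x,t,u,Du)$ and $f(x,t,u,Du)$ are Lipschitz in $x$. So the rescaling of $u$ at $0$ by a small $r$ is a $Cr$-solution in the following sense.

\begin{definition}
A function $u\geq0$ in $\cC_{1/\varepsilon}$ is an \emph{$\varepsilon$-solution} if $|D^2u|+|u_t|\leq M$ and $Lu=-g\chi_{\{u>0\}}$, where $\lambda\leq g\leq K$ and $|Da^{ij}|+|Dg|\leq\varepsilon$. A \emph{model solution} is a $0$-solution. It is defined in $\R^{n+1}$ and its data depend only on $t$.
\end{definition}

By difference quotients and (L2), an $\varepsilon$-solution satisfies, for unit vectors $e$,
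\begin{equation}\label{der}
u_e\in W^{2,1}_{p,loc}(\Omega)\ \mbox{ for all }p<\infty,\qquad |Lu_e|\leq C\varepsilon\ \mbox{ in }\Omega.
\end{equation}

\begin{lemma}[Compactness]\label{Lcomp}
Let $u^m$ be $\varepsilon_m$-solutions with operators $L_m$, where $\varepsilon_m\to0$ and $u^m(0)$ is bounded. Along a subsequence, $u^m\to U$ and $Du^m\to DU$ locally uniformly, where $U$ is a model solution with some operator $L_\infty$. Moreover, $D^2u^m\to D^2U$ locally uniformly in $\{U>0\}$. If $v^m\to v$ uniformly and $L_mv^m\to0$ in $L^{n+1}$ in some cylinder, then $L_\infty v=0$ there.
\end{lemma}
\begin{proof}
The convergence follows from the bound $M$ and from \eqref{der} and (L2). Let $A^{ij}(t)$ and $g(t)$ be weak-$*$ limits of $a_m^{ij}(0,t)$ and $g_m(0,t)$. Replacing the data by their values at $x=0$ produces errors which tend to $0$ in $L^{n+1}_{loc}$, since $D^2u^m$ and $D^2v^m$ are bounded in $L^{n+1}_{loc}$. After moving the derivatives onto a test function, we can pass to the limit.
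\end{proof}

The next lemma is a form of a well-known device of Caffarelli \cite{C98}.

\begin{lemma}[Positivity]\label{Lpos}
There is a universal $\varepsilon_0>0$ with the following property. Let $u\geq0$ be continuous in $\bar Q_1$, with $Lu\leq-\lambda$ in $\Omega_1$. Suppose that $h\in C(\overline{\Omega_1})$, $h\geq0$ where $u=0$, and
\[
Lh\geq-\varepsilon_0-\psi,\qquad h\geq u-\varepsilon_0\quad\mbox{in }\Omega_1.
\]
Then $h\geq u-C\|\psi\|_{L^{n+1}(\Omega_1)}$ in $\Omega_{1/2}$, where $C$ is universal.
\end{lemma}
\begin{proof}
Set $\mu=\lambda/(2+4n\Lambda)$ and $\varepsilon_0=\mu/4$. For $X_1\in\Omega_{1/2}$, let
\[
z=h-u+\mu(|x-x_1|^2+t_1-t).
\]
Then $Lz\geq-\psi$ in $\mathcal O=\Omega\cap Q_{1/2}(X_1)$ and $z\geq0$ on $\bar{\mathcal O}\setminus\mathcal O$. Apply (L1) and evaluate at $X_1$.
\end{proof}

The case $h=\psi=0$ gives the nondegeneracy $\sup_{Q_r(X)}u\geq\varepsilon_0r^2$ for $X\in\bar\Omega$. Hence, in Lemma \ref{Lcomp}, limits of free boundary points of $u^m$ are free boundary points of $U$.

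\subsection{The model problem}

\begin{lemma}[Convexity]\label{Lconv}
Every model solution $U$ is convex in $x$.
\end{lemma}
\begin{proof}
Suppose that $-\mu:=\inf_{\{U>0\}}U_{ee}<0$ for some unit vector $e$. Take a minimizing sequence $X_m$ and rescale $U$ at $X_m$ by $\sqrt{U(X_m)}$. By Lemma \ref{Lcomp} we obtain a model solution $V$ with $V(0)=1$, $V_{ee}(0)=-\mu$ and $V_{ee}\geq-\mu$ in $\{V>0\}$. The function $V_{ee}+\mu$ is continuous and solves the homogeneous equation in $\{V>0\}$. By the Harnack inequality it vanishes on the component of $\{V(\cdot,0)>0\}$ containing $0$. Thus $s\mapsto V(se,0)$ is a strictly concave parabola until it reaches zero, and it does so with nonzero slope. This is impossible for a nonnegative $C^1$ function. Hence $D^2U\geq0$ in $\{U>0\}$, and the $C^{1,1}$ function $U(\cdot,t)$ is convex.
\end{proof}

\begin{lemma}[No sudden contact]\label{Lsudden}
Let $U$ be a model solution and $N_t=\{U(\cdot,t)=0\}$. If $|N_0|>0$ and $N_0\neq\R^n$, then $U\equiv0$ in $\cC_\rho((x^*,0))$ for some $x^*\in\R^n$ and $\rho>0$.
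\end{lemma}
\begin{proof}
First, there is a universal $c>0$ such that
\begin{equation}\label{persist}
B_s(y)\subset N_{t_1}\ \Longrightarrow\ B_{s/2}(y)\subset N_t\quad\mbox{for }t_1\leq t\leq t_1+cs^2.
\end{equation}
Indeed, $U\leq Mcs^2$ in $B_s(y)$ during this time. For $z\in B_{s/2}(y)$ and $c$ small, the maximum principle in $\{U>0\}$ gives $U\leq\lambda|x-z|^2/(2n\Lambda)$ in $B_{s/2}(z)$, and so $U(z,t)=0$.

Suppose that the conclusion fails. By \eqref{persist}, the inradius of the convex set $N_t$ is at most $\sqrt{|t|/c}$ for $t<0$. Let $B$ be a ball contained in the convex set $N_0$. Then $|N_t\cap B|\to0$ as $t\uparrow0$, and $U\leq M|t|$ in $B$. Put $m(t)=\int_t^0g\geq\lambda|t|$. Integrating the equation against $\zeta\in C_c^\infty(B)$ from $t$ to $0$, we find
\[
\int U(x,t)\zeta\,dx=m(t)\int\zeta\,dx+o(|t|).
\]
So the convex functions $U(\cdot,t)/m(t)$ converge to $1$ in $B$ as distributions. Consequently they converge locally uniformly, and their gradients at the center of $B$ tend to $0$. A convex function lies above its tangent plane. Therefore, for each $R$ there is $\tau>0$ such that $U>0$ in $B_R\times(-\tau,0)$. In this cylinder $L(U-m)=0$. By (L3), $U(\cdot,0)$ is analytic in $\R^n$. It vanishes in $B$, so $N_0=\R^n$, a contradiction.
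\end{proof}

\subsection{Lipschitz regularity for the general problem}

\begin{theorem}\label{TLip}
For each $\delta>0$ there exist $r_0,\kappa>0$, depending only on $\delta$ and universal constants, such that the following holds. If $u$ solves \eqref{eq}, $0\in\Gamma$ and \eqref{thick} holds for some $r\leq r_0$, then $u_e\geq\kappa\sqrt u$ in $\cC_{\kappa r}$ for some unit vector $e$.
\end{theorem}
\begin{proof}
Otherwise there are counterexamples with $r_0=\kappa=1/m$. Let $u^m$ be their rescalings by the corresponding radii $r$. A subsequence converges to a model solution $U$ which satisfies the assumptions of Lemma \ref{Lsudden}. So $U\equiv0$ in some $\cC_{2\rho}((x^*,0))$, and we may take $x^*\neq0$. For $X\in\cC_\rho$ and $\xi\in B_\rho(-x^*)$, convexity gives
\[
0=U(x-\xi,t)\geq U(X)-\xi\cdot DU(X).
\]
Hence $\xi\cdot Du^m\geq u^m-o(1)$ in $\cC_\rho$, uniformly in $\xi$. By \eqref{der} and Lemma \ref{Lpos}, rescaled to cylinders of radius $\rho/2$, we have $\xi\cdot Du^m\geq u^m$ in $\cC_{\rho/2}$ for large $m$. Writing $u=u^m$ and $h=-x^*\cdot Du$, we conclude that
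\begin{equation}\label{cone}
h\geq u+\rho|Du|\quad\mbox{in }\cC_{\rho/2}.
\end{equation}

We now improve $u$ to $\sqrt u$. Fix $X_1\in\cC_{\rho/4}$ and a small $s>0$ independent of $m$. In $Q_{\rho/4}(X_1)$, consider
\[
z=h-s\sqrt u+\frac{4s^2}{\rho^2}\big(|x-x_1|^2+t_1-t\big).
\]
Since $h-s\sqrt u\geq u-s\sqrt u\geq-s^2/4$, we have $z\geq0$ on the parabolic boundary. In $\{z<0\}$ we have $h<s\sqrt u$, so \eqref{cone} gives $0<\sqrt u<s$ and $|Du|\leq s\sqrt u/\rho$. For small $s$ it follows that in this set
\[
L\sqrt u=\frac{Lu}{2\sqrt u}+\frac{a^{ij}u_iu_j}{4u^{3/2}}\leq-\frac{\lambda}{4\sqrt u}\leq-\frac\lambda{4s},
\qquad Lz\geq\frac\lambda4-\frac{Cs^2}{\rho^2}-o(1)>0.
\]
By the maximum principle, $z\geq0$. Thus $h\geq s\sqrt u$ in $\cC_{\rho/4}$ for all large $m$, which contradicts the choice of $u^m$.
\end{proof}

Let us record what the inequality $u_n\geq\kappa\sqrt u$ means geometrically. Since $u\geq0$ and $|D^2u|+|u_t|\leq M$, in a smaller cylinder we have $|Du|\leq C\sqrt u$, and $\sqrt u$ is Lipschitz in the parabolic metric. Also $\partial_n\sqrt u\geq\kappa/2$ in $\Omega$. Hence, if $0\in\Gamma$, then $u>0$ for $x_n>C|(x',t)|$ and $u=0$ for $x_n<-C|(x',t)|$. The same holds at the nearby points of $\Gamma$. Therefore, in a cylinder smaller by a fixed factor,
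\begin{equation}\label{geom}
\Omega=\{x_n>\varphi(x',t)\},\quad[\varphi]_{C^{0,1}}\leq C,\quad
\sqrt u\simeq u_n\simeq|Du|\simeq d\simeq x_n-\varphi\ \mbox{ in }\Omega.
\end{equation}
Here and in Sections \ref{S3} and \ref{S4}, constants may depend on $\kappa$.

\medskip\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $Z$ be the set of $X_0\in\Gamma$ such that $u(x,t_0)=o(|x-x_0|^2)$. If $X_0\in\Gamma\setminus Z$ and the lower density is positive, then \eqref{thick} holds at $X_0$ with a fixed $\delta$ and arbitrarily small $r$. By Theorem \ref{TLip}, $X_0$ is regular.

Let $X_0\in Z$ and let $U$ be any blow-up at $X_0$. Then $U(\cdot,0)\equiv0$, so $U(\cdot,t)$ is bounded and convex. Hence $U=U(t)$. Since $U'\leq-\lambda$ where $U>0$, and $0$ is a free boundary point, the free boundary of $U$ is $\{t=0\}$. It follows that $|t-t_0|\leq|x-x_0|^2$ for all $X\in\Gamma$ close to $X_0$. Otherwise, rescaling by $|t-t_0|^{1/2}$ would produce a free boundary point at time $\pm1$.

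Thus $Z$ is a countable union of bounded sets on which $|X-Y|=|x-y|$. Each of them is covered by $O(r^{-n})$ cylinders of radius $r$, which gives the first bound. The number of these cylinders which meet the time $t$ has integral $O(r^{2-n})$ in $t$. Multiplying by $r^{n-2+\epsilon}$ and summing over $r=2^{-j}$ gives the statement on slices. \qed

\section{Boundary pointwise $C^{1,\alpha}$ expansion}\label{S3}

We first classify the solutions of subquadratic growth which vanish on the free boundary of a model solution. Theorem \ref{T3} then follows by compactness.

\subsection{A Liouville theorem for the model problem}

\begin{lemma}[Boundary Lipschitz estimate]\label{LLip}
Let $u$ be an $\varepsilon$-solution with $0\in\Gamma$ and $u_n\geq\kappa\sqrt u$, where $\varepsilon$ is small enough. If $v\in C(\overline{\Omega_1})$ vanishes on $\Gamma$ and $|v|\leq1$, then
\[
|v|\leq Cu_n+C\|Lv\|_{L^{n+1}(\Omega_1)}\quad\mbox{in }\Omega_{1/2}.
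\]
\end{lemma}
\begin{proof}
Since $u\leq C$ in $Q_1$, we have $Nu_n\geq u$ there for some constant $N$. In view of \eqref{der}, Lemma \ref{Lpos} applies to $h=Nu_n\pm\varepsilon_0v$.
\end{proof}

In the rest of this subsection, $U$ is a model solution with $0\in\Gamma$ and $U_n\geq\kappa\sqrt U$. Then \eqref{geom} holds in the whole space.

\begin{lemma}\label{L1D}
For $t\leq0$, $U$ depends only on $(x\cdot e,t)$ for some fixed unit vector $e$.
\end{lemma}
\begin{proof}
We claim that there are $s,N>0$ such that if $Lv=0$ and $0\leq v\leq U_n$ in $\Omega_1$, then the oscillation of $v/U_n$ in $\Omega_{s/2}$ is at most $1-1/N$.

By \eqref{geom}, for small $s$ the cylinder $Q_{2s}((e_n/2,0))$ lies in $\Omega_1$, and $U_n\geq c$ at $X^*=(e_n/2,-2s^2)$. Replacing $v$ by $U_n-v$ if necessary, we assume that $v(X^*)\geq c/2$. Let $X\in\Omega_s$ be a point where $U+U_n\geq\varepsilon_0s^2$. Since $U$ increases in $x_n$, the vertical segment from $X$ to $\{x_n=1/2\}$ stays at a fixed positive distance from $\Gamma$. Apply the Harnack inequality in a thin backward neighborhood of this segment, and then in $Q_{2s}((e_n/2,0))$. This gives $v(X)\geq c'$. Hence, for $N$ large, $Nv-U_n\geq U-\varepsilon_0s^2$ in all of $\Omega_s$. By Lemma \ref{Lpos}, $Nv\geq U_n$ in $\Omega_{s/2}$, and the claim is proved.

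The claim is scale invariant, and the quotients $U_i/U_n$ are bounded. Iterating from arbitrarily large scales shows that they are constant in $\Omega\cap\{t\leq0\}$.
\end{proof}

\begin{theorem}[Liouville theorem]\label{TLiou}
Let $w$ be continuous in $\bar\Omega\cap\{t\leq0\}$, with $Lw=0$ in $\Omega\cap\{t\leq0\}$ and $w=0$ on $\Gamma$. If $|w(X)|\leq C(1+|X|)^{1+\alpha}$ for some $0<\alpha<1$, then $w$ is a constant multiple of $U_n$.
\end{theorem}
\begin{proof}
By Lemma \ref{L1D} and a rotation, we may assume that $U=U(x_n,t)$. Then $\Omega=\{x_n>\gamma(t)\}$ with $|\gamma(t)|\leq C|t|^{1/2}$, and $H:=U_n\simeq x_n-\gamma(t)$. Lemma \ref{LLip} and the interior gradient estimate give, for $R\geq1$,
\begin{equation}\label{grow}
|w|\leq CR^\alpha H,\qquad|Dw|\leq CR^\alpha\quad\mbox{in }\Omega_R.
\end{equation}
For a fixed $\xi\perp e_n$, the solution $w(x+\xi,t)-w(x,t)$ vanishes on $\Gamma$ and is $O(R^\alpha)$ in $\Omega_{R}$. By Lemma \ref{LLip} it is bounded by $CR^{\alpha-1}H$ in $\Omega_{R/2}$, so it vanishes. Thus $w=w(x_n,t)$. From now on we write $x$ for $x_n$ and $a(t)$ for $a^{nn}(t)$.

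Fix $R\geq1$ and put $T=-R^2$. We double the space variable and set
\[
\mathcal W=\{(x,y,t):x>y>\gamma(t),\ T<t\leq0\},\qquad
\mathcal L=\partial_t-a(t)(\partial_{xx}+\partial_{yy}).
\]
The maximum principle holds in $\mathcal W$ for functions of polynomial growth. The operator $\mathcal L$ annihilates the product of a solution in $x$ and a solution in $y$. We suppress $t$ in such products.

\emph{Step 1. A log-concave solution.} Let $G$ solve $G_t=aG_{xx}$ in $\{x>\gamma(t),\,T<t\leq0\}$, with
\[
G(x,T)=x-\gamma(T),\qquad cH\leq G\leq CH,
\]
where $c,C$ do not depend on $R$. After a change of the time variable this is the heat equation, and $G$ is given by Perron's method with the barriers $cH$ and $CH$. For $s>0$, the function
\[
G(x)G(y+s)-G(x+s)G(y)
\]
is annihilated by $\mathcal L$. It vanishes for $x=y$, is nonnegative for $y=\gamma(t)$, and equals $s(x-y)$ for $t=T$. So it is nonnegative in $\mathcal W$. Dividing by $s$ and letting $s\to0$, we obtain
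\begin{equation}\label{logc}
G(x)G_x(y)-G_x(x)G(y)\geq0\quad\mbox{in }\mathcal W.
\end{equation}

\emph{Step 2. A two-point barrier.} Let
\[
\omega(z,t)=\frac zR+\erf\frac{z}{\big(8\int_T^ta\big)^{1/2}},\qquad\Psi=\omega(x-y,t)G(x)G(y).
\]
Then $\omega_t=2a\omega_{zz}$ and $\omega_z>0$. By \eqref{logc},
\[
\mathcal L\Psi=2a\,\omega_z\big(G(x)G_x(y)-G_x(x)G(y)\big)\geq0\quad\mbox{in }\mathcal W.
\]

\emph{Step 3. Comparison.} Let $q=w/H$ and
\[
W=w(x)H(y)-w(y)H(x)=\big(q(x)-q(y)\big)H(x)H(y).
\]
Then $\mathcal LW=0$, and $W=0$ for $x=y$ and for $y=\gamma(t)$. At time $T$, \eqref{grow} gives $|q|\leq CR^\alpha$ where $x-\gamma(T)\leq R$, and $|q_x|\leq C(x-\gamma(T))^{\alpha-1}\leq CR^{\alpha-1}$ elsewhere. Hence
\[
|q(x,T)-q(y,T)|\leq CR^\alpha\Big(1+\frac{x-y}R\Big)=CR^\alpha\omega(x-y,T^+)\quad\mbox{for }x>y.
\]
The discontinuity of $\omega$ at $(0,T)$ is harmless, because $\Psi\geq0$ and $W$ vanishes continuously there. By the maximum principle, $|W|\leq CR^\alpha\Psi$ in $\mathcal W$. In particular,
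\[
|q(x,t)-q(y,t)|\leq CR^{\alpha-1}|x-y|\quad\mbox{for }-R^2/2\leq t\leq0.
\]
Letting $R\to\infty$, we see that $w=q(t)H$. The equation then gives $q'=0$.
\end{proof}

\begin{remark}
Preservation of log-concavity goes back to Brascamp and Lieb \cite{BL}, and the determinants in Steps 1 and 3 are of the type used by Karlin and McGregor \cite{KM}. The idea of controlling a quotient of solutions by log-concavity and a two-point argument is taken from Andrews and Clutterbuck \cite{AC}, who treat fixed convex domains. The form used above needs no differentiability of the boundary and no boundary condition for $q$.
\end{remark}

\subsection{The expansion for the general problem}

We pass from the Liouville theorem to the estimate by the usual blow-up argument (compare \cite{Ku,TL}).

\medskip\noindent\textbf{Proof of Theorem \ref{T3}.}
After a fixed rescaling, we may assume that $u$ is an $\varepsilon$-solution with $\varepsilon$ small and that \eqref{geom} holds in $\cC_2$. For $0<r\leq1$, let
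\[
E(r)=\min_{b\in\R}\|v-bu_n\|_{L^\infty(\Omega_r)}
\]
and let $b(r)$ be a minimizer. Since $\|u_n\|_{L^\infty(\Omega_r)}\simeq r$,
\begin{equation}\label{bb}
|b(1)|\leq C,\qquad|b(r)-b(r')|\leq C\,\frac{E(r)+E(r')}r\quad\mbox{for }r\leq r'\leq\min\{2r,1\}.
\end{equation}
It suffices to show that $E(r)\leq Cr^{1+\alpha}$. Indeed, \eqref{bb} then gives $|b(r)-b|\leq Cr^\alpha$ for some $b$, and \eqref{exp} follows.

If no such $C$ exists, there are pairs $u^m,v^m$ and radii $r_m$ such that
\[
\Theta_m:=\frac{E_m(r_m)}{r_m^{1+\alpha}}\to\infty,\qquad E_m(r)\leq2\Theta_mr^{1+\alpha}\quad\mbox{for }r_m\leq r\leq1.
\]
Since $E_m\leq1$, we have $r_m\to0$. Let $\tilde u^m$ be the rescaling of $u^m$ by $r_m$, with operator $\tilde L_m$. Define
\[
w^m(x,t)=\frac{\big(v^m-b_m(r_m)u^m_n\big)(r_mx,r_m^2t)}{\Theta_mr_m^{1+\alpha}}
\]
in $\{\tilde u^m>0\}$, and $w^m=0$ elsewhere. By \eqref{bb}, $|b_m(r_m)|\leq C\Theta_m$ and $|w^m|\leq CR^{1+\alpha}$ in $Q_R$ for $1\leq R\leq1/r_m$. Moreover,
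\begin{equation}\label{one}
\min_b\|w^m-b\tilde u^m_n\|_{L^\infty(Q_1)}=1.
\end{equation}
By the choice of $p$ and \eqref{der}, for each $R$,
\[
\|\tilde L_mw^m\|_{L^p(\{\tilde u^m>0\}\cap Q_R)}\leq\Theta_m^{-1}+C_Rr_m^{1-\alpha}\to0.
\]

Along a subsequence, $\tilde u^m$ converges to a model solution $U$ with $U_n\geq\kappa\sqrt U$ and $0\in\partial\{U>0\}$. The functions $w^m$ are locally equicontinuous in $\{U>0,\,t\leq0\}$, and Lemma \ref{LLip} gives $|w^m|\leq C_R\tilde u^m_n+o(1)$ in $Q_R$. So a subsequence converges uniformly in each $Q_R$. By Lemma \ref{Lcomp} and Theorem \ref{TLiou}, the limit is a multiple of $U_n$. This contradicts \eqref{one}. \qed

\medskip
We shall use the theorem in the following form. Write $L^{\infty-}=\bigcap_{p<\infty}L^p$. This space is closed under multiplication.

\begin{lemma}\label{Lquot}
Let $u$ be as in Theorem \ref{T3}. Suppose that $v$ is bounded and continuous in $\bar\Omega\cap\cC_1$, $v=0$ on $\Gamma$ and $Lv\in L^{\infty-}(\Omega)$. Then in $\Omega\cap\cC_c$, the quotient $q=v/u_n$ satisfies
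\begin{equation}\label{P}
q\in C^\alpha\ \mbox{ and }\ |Dq|\leq C_\alpha d^{\alpha-1}\ \mbox{ for all }0<\alpha<1,\qquad Dq,\ d\,D^2q\in L^{\infty-}.
\end{equation}
Each of these norms is bounded by $C(\|v\|_{L^\infty}+\|Lv\|_{L^p})$ for some finite $p$.
\end{lemma}
\begin{proof}
Let $\alpha,p$ be as in Theorem \ref{T3}. For $X\in\Omega$ near $0$, set $\rho=x_n-\varphi(x',t)$ and apply that theorem at the point of $\Gamma$ below $X$. It gives $|v-bu_n|\leq C\rho^{1+\alpha}$ in a cylinder $Q_{2c\rho}(X)$ in which $u_n\simeq\rho$. Rescale $Q_{c\rho}(X)$ to unit size. By (L2) and \eqref{der}, the functions $(v-bu_n)/\rho^{1+\alpha}$ and $u_n/\rho$ become bounded in $W^{2,1}_p$. Since $p>n+2$, so does their quotient $(q-b)/\rho^\alpha$. Hence in $Q=Q_{c\rho}(X)$,
\[
\|q\|_{C^\alpha(Q)}\leq C,\qquad|Dq|\leq C\rho^{\alpha-1},\qquad
\Big(\frac1{|Q|}\int_Q|d\,D^2q|^p\Big)^{1/p}\leq C\rho^{\alpha-1}.
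\]
Given two points $X,Y$, move both by $C|X-Y|e_n$. This changes $q$ by at most $C|X-Y|^\alpha$, and the new points lie in a single cylinder $Q$. So $q\in C^\alpha$ up to $\Gamma$. Given $1\leq s<\infty$, choose $\alpha$ with $(1-\alpha)s<1$; then $p>s$. Summing over a Whitney cover by such cylinders, we bound the integral of $|Dq|^s+|d\,D^2q|^s$ by $C\int d^{(\alpha-1)s}<\infty$.
\end{proof}

\section{$C^{k,\alpha}$ regularity of free boundaries}\label{S4}

We now differentiate along the level sets of $u$ at fixed time, so that no time derivative falls on the data. A tangential bootstrap in $L^p$ after a hodograph transformation was used by Allen, Kriventsov and Shahgholian \cite{AKS} for elliptic problems with rough dependence on $u$.

\medskip\noindent\textbf{Proof of Theorem \ref{T1}.}
By Theorem \ref{TLip}, a rotation and a rescaling, we may assume that $u_n\geq\kappa\sqrt u$ and that \eqref{geom} holds in $\cC_1$. The rescaled data still satisfy \eqref{hyp}. It is enough to estimate $D^j_{x'}\varphi$ in a neighborhood of $0$ whose size may depend on $k$. The same argument applies at the other free boundary points, and a covering gives \eqref{est}.

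By difference quotients and (L2), $D^ju\in W^{2,1}_{p,loc}(\Omega)$ for $j\leq k$ and all $p<\infty$. Introduce the variables $y=(x',\sqrt u)$ and define $h$ by
\[
u(y',h(y,t),t)=y_n^2.
\]
This change of variables is bi-Lipschitz at each time, $y_n\simeq d$ and $h(y',0,t)=\varphi(y',t)$. Let $\ell=(-D_{y'}h,1)/h_n$ and let $J$ be the matrix with rows $e_1,\dots,e_{n-1},\ell$. Then
\[
Du=2y_n\ell,\qquad u_t=-\frac{2y_n}{h_n}h_t,\qquad D^2u=2\ell\otimes\ell-\frac{2y_n}{h_n}J^TD^2h\,J.
\]
In particular, $h_n\simeq1$ and $|Dh|+y_n|D^2h|\leq C$. Thus \eqref{P} has the same meaning in both sets of variables. Also,
\begin{equation}\label{NE}
\mathcal N[u]:=u_t-a^{ij}u_{ij}+f=-\frac2{h_n}\mathcal E[h],\qquad
\mathcal E[h]:=y_nh_t-y_nB^{ij}h_{ij}+B,
\end{equation}
where $(B^{ij})=JaJ^T$ and $B=h_n(a\ell\cdot\ell-f/2)$. These are functions of $(y,t,h,Dh)$, and their derivatives in $(y,h,Dh)$ up to order $k$ are bounded on the relevant range.

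Let $\mathcal N'$ and $\mathcal E'$ be the linearizations at $u$ and $h$. The variation $h+sq$ corresponds to the variation $u-su_nq+o(s)$. Since $\mathcal E[h]\equiv0$, differentiating \eqref{NE} in $s$ gives the identity of linear differential operators
\begin{equation}\label{conj}
\mathcal N'[u_nq]=\frac2{h_n}\mathcal E'[q].
\end{equation}
By Lemma \ref{LC11}, $\mathcal N'-L$ is a first order operator in $x$ with bounded coefficients.

We claim that $q_\beta=\partial^\beta_{y'}h$ satisfies \eqref{P} near $0$ for $1\leq|\beta|\leq k$. For $|\beta|=1$ we have $h_i=-u_i/u_n$, and the claim follows from \eqref{der} and Lemma \ref{Lquot}.

Let $2\leq|\beta|\leq k$ and assume the claim for all lower orders. Apply $\partial_{y'}^\beta$ to $\mathcal E[h]=0$. The term $y_nh_t$ is linear and commutes with $\partial_{y'}$. Therefore $\mathcal E'[q_\beta]$ is a finite sum of bounded functions multiplied by products of factors
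\[
q_{\beta'},\qquad Dq_{\beta'},\qquad y_nD^2q_{\beta'}\qquad(1\leq|\beta'|<|\beta|).
\]
By the induction hypothesis, $\mathcal E'[q_\beta]\in L^{\infty-}$. Put $v=u_nq_\beta$. Since $q_\beta$ is a first derivative of some $q_{\beta'}$,
\[
|v|\leq Cd^{1/2},\qquad|Dv|\leq C\big(|Dq_{\beta'}|+y_n|D^2q_{\beta'}|\big)\in L^{\infty-}.
\]
So $v$ vanishes continuously on $\Gamma$, and \eqref{conj} gives $Lv\in L^{\infty-}$. Lemma \ref{Lquot}, applied after a rescaling, proves the claim for $q_\beta$. All the bounds are quantitative.

Thus $D^j_{y'}h$ is bounded in $C^\alpha$ up to $\{y_n=0\}$ for $1\leq j\leq k$. Letting $y_n\to0$ gives \eqref{est}. \qed

\section{Failure of higher regularity for fully nonlinear equations}\label{S5}

The solution of Theorem \ref{T4} is built in infinitely many stages. At each stage there are two free boundary points at which the rescaled profiles differ by a fixed amount. We switch the operator so as to double the difference, and then halve the distance between the points.

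\subsection{States and programs}

For $0\leq\eta\leq1$, let $\cK_\eta$ be the set of functions $U\geq0$ on $\R^2$, called \emph{states}, such that
\[
\tfrac12\chi_{\{U>0\}}\leq\Delta U\leq1,\qquad U_2\geq0,\qquad|U_1|\leq\eta U_2,\qquad0\in\partial\{U>0\}.
\]
The free boundary of a state is a graph $x_2=\varphi(x_1)$ with $|\varphi'|\leq\eta$. The elliptic quadratic growth and nondegeneracy estimates \cite{C98}, together with the cone of monotonicity, give
\begin{equation}\label{two}
c(x_2-\varphi)_+^2\leq U\leq C(x_2-\varphi)_+^2
\end{equation}
with absolute constants. Hence $\cK_\eta$ is compact for locally uniform convergence, and $\varphi$ depends continuously on $U$.

A \emph{rule} is a pair $(\Phi,b)$, where $1/2\leq b\leq1$ and $\Phi$ is a smooth convex function with $\Phi(0)=0$ and $0<\inf\Phi'\leq\sup\Phi'\leq1$. To run a rule is to solve
\[
\min\{u_t-\Phi(\Delta u)+\Phi(b),\,u\}=0,\qquad u(\cdot,0)=U.
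\]
This is a standard obstacle problem. It has a unique solution of quadratic growth, which obeys the comparison principle and depends continuously on $U$ (see \cite{CIL}). By penalization and the $W^{2,1}_p$ estimate for convex equations \cite{W}, it is a strong solution of $u_t-\Phi(\Delta u)=-\Phi(b)\chi_{\{u>0\}}$.

\begin{lemma}\label{Lflow}
If $U\in\cK_\eta$, then $u(\cdot,t)$ is a translate of a state in $\cK_\eta$ for all $t>0$. Moreover, $|u_t|\leq1$ and
\begin{equation}\label{half}
|\varphi(x_1,t)-\varphi(x_1,s)|\leq C_0|t-s|^{1/2},
\end{equation}
where $C_0$ is an absolute constant. The same holds if several rules are run in succession.
\end{lemma}
\begin{proof}
The function $U+t(\Phi(1)-\Phi(b))$ is a supersolution, and $U-t(\Phi(b)-\Phi(1/2))$ is a subsolution. By comparison and translation in time,
\[
\Phi(1/2)\leq u_t+\Phi(b)\leq\Phi(1).
\]
So $|u_t|\leq1$ and $\frac12\chi_{\{u>0\}}\leq\Delta u\leq1$, the latter at every time by continuity. Monotonicity in a given direction is preserved by comparison. Since $|u-U|\leq t$, the function $u(\cdot,t)$ is positive somewhere and is bounded on $\{U=0\}$. By nondegeneracy it vanishes somewhere, so it is a translate of a state. Finally, \eqref{half} follows from \eqref{two} and $|u_t|\leq1$.
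\end{proof}

A \emph{program} $\Pi$ consists of finitely many rules, run in succession for prescribed durations of total length $\tau\leq2$, and a factor $0<\theta\leq1/2$. It defines continuous maps $S_\Pi:\cK_\eta\to\R$ and $T_\Pi:\cK_\eta\to\cK_\eta$ by
\[
S_\Pi U=\varphi(0,\tau),\qquad T_\Pi U(x)=\theta^{-2}u\big(\theta x+\varphi(0,\tau)e_2,\tau\big).
\]
The \emph{standard rule} is $\Phi(s)=s$, $b=2/3$. Let $\cD(U)=\varphi(0,1)$ be the displacement of the free boundary after running it for unit time. The function $\cD$ is continuous, and it is nonincreasing in $U$. We use it to measure the difference between two states.

\subsection{The one-dimensional problem}\label{S52}

States in $\cK_0$ depend only on $x=x_2$, and we write $\gamma(t)$ for the free boundary. Consider the Legendre transform $w(y,t)=\sup_x(xy-u(x,t))$ for $y\geq0$. Let $v(y,t)\in[1/2,1]$ be the value of $u_{xx}$ at the point where $u_x=y$. Then $y\leq x-\gamma\leq2y$ and
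\[
w_{yy}=1/v,\qquad w_t=\Phi(b)-\Phi(1/w_{yy}),\qquad w(0,t)=0,\qquad w_y(0,t)=\gamma(t).
\]
For $w_{yy}\in[1,2]$ this equation is smooth, concave and uniformly parabolic. So $w$ is smooth up to $y=0$ after the starting time of each rule (see, e.g., \cite[Section 4.1]{LZ}). The function $P=w_t=\Phi(b)-\Phi(v)$ satisfies
\begin{equation}\label{Peq}
P_t=\Phi'(v)v^2P_{yy},\qquad P(0,t)=0,\qquad\gamma'(t)=P_y(0,t).
\end{equation}

Whenever we use initial data for $P$, they are smooth for $y>0$. Then $P$ is bounded, and is continuous except at the corner $(0,0)$. The corner does not affect the maximum principle. Indeed, if $a_0\leq\Phi'(v)v^2\leq1$, then $(1+t/\epsilon)^{-a_0/2}e^{-y^2/(4(t+\epsilon))}$ is a supersolution which equals $1$ at the corner and tends to $0$ elsewhere as $\epsilon\to0$.

If $U=sx_+^2/2$ with $1/2\leq s<2/3$, then $P>0$ under the standard rule. The Hopf lemma gives $\cD(U)>0$. Also $\cD(x_+^2/3)=0$. We set $c_*=\cD(x_+^2/4)>0$, which is the constant in Remark \ref{rsharp}.

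\begin{lemma}[Amplification]\label{Lamp}
Let $U^\pm\in\cK_0$ with $\cD(U^+)>\cD(U^-)$. Then there exist two programs $\Pi_1,\Pi_2$, with factors $\theta_1,\theta_2$, such that
\begin{equation}\label{amp1}
\cD(T_{\Pi_i}U^+)-\cD(T_{\Pi_i}U^-)>c_*/2\qquad(i=1,2)
\end{equation}
and
\begin{equation}\label{amp2}
\big|(S_{\Pi_1}U^+-S_{\Pi_1}U^-)-(S_{\Pi_2}U^+-S_{\Pi_2}U^-)\big|>(4C_0+1)(\theta_1+\theta_2).
\end{equation}
\end{lemma}
\begin{proof}
Each program consists of three rules. We reset the time to $0$ at the start of each rule.

\emph{Step 1. Different velocities.} Run the standard rule. Since $\gamma^+(1)>\gamma^-(1)$, there is an interval of times $t_1\in(0,1)$ at which the velocities $q^\pm=(\gamma^\pm)'(t_1)$ satisfy $q^+>q^-$. Stop at such a time. Then $2/3-v^\pm=q^\pm y+O(y^2)$ and $|2/3-v^\pm|\leq Cy$.

\emph{Step 2. Opposite velocities.} Put $\mu=\sqrt\pi(q^++q^-)/3$. Run the rule $\Phi(s)=s$, $b=b_1:=2/3-\mu\epsilon$ for time $\epsilon^2$. The functions $P^\pm_\epsilon(y,t)=P^\pm(\epsilon y,\epsilon^2t)/\epsilon$ have initial data which converge locally uniformly to $q^\pm y-\mu$ as $\epsilon\to0$. By the maximum principle, $|P_\epsilon^\pm|\leq|\mu|+Cy$. Hence the rescaled coefficient $v^2$ in \eqref{Peq} tends to $4/9$ locally uniformly, and
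\[
P^\pm_\epsilon\to q^\pm y-\mu\erf\frac{3y}{4\sqrt t}.
\]
By the boundary $C^{1,\alpha}$ estimate for equations with measurable coefficients (see \cite[Section 2.1]{LZ}), the derivatives at $(0,1)$ converge as well. Their limits are
\[
q^\pm-\frac{3\mu}{2\sqrt\pi}=\pm\frac{q^+-q^-}2.
\]
Therefore, for each small $\epsilon$, there are $\sigma,l\in(0,1)$ such that at the end of this step,
\begin{equation}\label{sep}
v^+\leq b_1\quad\mbox{and}\quad v^-\geq b_1+\sigma y\qquad\mbox{for }0\leq y\leq l.
\end{equation}
We take $\epsilon$ so small that also $b_1\geq3/5$ and $\cD(b_1x_+^2/2)<c_*/4$.

\emph{Step 3. Separation.} For small $\nu>0$, choose $\Phi$ with $\Phi'=\nu$ on $(-\infty,b_1]$ and $\Phi'=1$ on $[b_1+\nu,\infty)$. Run the rule $(\Phi,1/2)$ for time $\tau_0=\nu^{1/2}$. Now $-1/2\leq P\leq0$, and the coefficient in \eqref{Peq} lies in $[\nu/4,1]$. The function
\[
E(y,t)=\exp\Big(\frac{y-l}{\sqrt{\tau_0}}+\frac t{\tau_0}\Big)
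\]
is a supersolution with $E(l,t)\geq1$. For small $\nu$, we have $E\leq\nu^2$ in $[0,l/2]\times[0,\tau_0]$.

By \eqref{sep}, $P^+\geq-\nu$ initially on $(0,l]$. The function $-\erf(y/\sqrt{\nu t})$ is convex in $y$ and solves the heat equation with coefficient $\nu/4$, so it is a subsolution. Thus $P^+\geq-\nu\erf(y/\sqrt{\nu t})-E$ in $(0,l)\times(0,\tau_0]$. Since $-P^+\geq\nu(v^+-1/2)$,
\begin{equation}\label{vplus}
v^+(y,\tau_0)\leq\tfrac12+2\nu^{-3/4}y+\nu\qquad\mbox{for }0<y\leq l/2.
\end{equation}
For the other state, \eqref{sep} gives initially
\[
-P^-\geq\nu/10+(\sigma y-\nu)_+\geq\sigma y/20\quad\mbox{on }(0,l].
\]
Linear functions solve \eqref{Peq}. Hence $P^-\leq-\sigma y/20+E$ in $(0,l)\times(0,\tau_0]$. Since $\Phi(b_1)-\Phi(1/2)<\nu$,
\begin{equation}\label{vminus}
v^-(y,\tau_0)\geq b_1\qquad\mbox{for }40\nu/\sigma\leq y\leq l/2.
\end{equation}

Take $\theta=\nu^{7/8}$, so that $\nu\ll\theta\ll\nu^{3/4}$, and call the resulting program $\Pi$. As $\nu\to0$, \eqref{vplus} gives $T_\Pi U^+\to x_+^2/4$. By \eqref{vminus}, every limit of $T_\Pi U^-$ is at least $b_1x_+^2/2$. So \eqref{amp1} holds for small $\nu$.

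Finally, carry out this construction for two different times $t_1$ in the interval of Step 1. The values of $\gamma^+-\gamma^-$ at these two times are different. By \eqref{half}, Steps 2 and 3 move the free boundaries by at most $C_0(\epsilon^2+\nu^{1/2})^{1/2}$. Hence \eqref{amp2} holds if $\epsilon$, and then $\nu$, are small enough.
\end{proof}

\subsection{The construction in two dimensions}

\noindent\textbf{Proof of Theorem \ref{T4}.}
Let $V^-=x_+^2/3$. Choose $\psi\in C_c^\infty(\R)$ with $|\psi''|\leq1/12$ which is a positive multiple of $x^2$ near $0$, and let $V^+=V^--R^2\psi(x_+/R)$. As $R\to\infty$, $V^+$ converges to $sx_+^2/2$ with $s<2/3$. Fix $R$ such that $\cD(V^+)>0$, and set
\[
c_0=\min\{\cD(V^+)/2,\ c_*/4\},\qquad
\mathcal P_\eta=\{(U^+,U^-)\in\cK_\eta\times\cK_\eta:\ \cD(U^+)-\cD(U^-)\geq c_0\}.
\]

\emph{Step 1. Finitely many programs suffice.} For a fixed pair of programs, conditions \eqref{amp1} and \eqref{amp2} define an open subset of $\cK_1\times\cK_1$. By Lemma \ref{Lamp}, finitely many such sets cover the compact set $\mathcal P_0$. The compact sets $\mathcal P_\eta$ decrease to $\mathcal P_0$ as $\eta\downarrow0$, so the same open sets cover $\mathcal P_\eta$ for some $\eta>0$. Fix this $\eta$ and this finite list of programs. Let $\theta_*$ be the smallest factor in the list, and choose $k\geq2$ such that
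\begin{equation}\label{kk}
\theta_*^{-1/k}<2.
\end{equation}

\emph{Step 2. The iteration.} Take the initial datum
\[
u(x,0)=V^-(x_2)+\sin^2(\omega x_1)\big(V^+-V^-\big)(x_2).
\]
It belongs to $\cK_\eta$ for small $\omega>0$. As $\omega\to0$, its translates centered at $x_1=0$ and $x_1=\pi/(2\omega)$ converge to $V^-$ and $V^+$. Fix $\omega$ so small that these translates form a pair in $\mathcal P_\eta$. Set $t_0=0$, $r_0=1$ and $I_0=[0,\pi/(2\omega)]$.

Suppose that $u$ is defined up to time $t_N$, and that we have a scale $r_N$ and an interval $I_N=[z^-_N,z^+_N]$ such that the states
\[
U_N^\pm(x)=r_N^{-2}u\big(z_N^\pm+r_Nx_1,\ \varphi(z_N^\pm,t_N)+r_Nx_2,\ t_N\big)
\]
form a pair in $\mathcal P_\eta$. Our list contains programs $\Pi_1,\Pi_2$ satisfying \eqref{amp1} and \eqref{amp2} for this pair. Run one of them, say $\Pi_i$, with all durations multiplied by $r_N^2$. The choice of $i$ is made in Step 3. Let $t_{N+1}$ be the final time and $r_{N+1}=\theta_ir_N$.

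At the new time and scale, the value of $\cD$ increases by more than $2c_0$ from the left endpoint of $I_N$ to the right one. So it increases by at least $c_0$ across one of the two halves of $I_N$. Call that half $I_{N+1}$. This completes the induction, and
\[
|I_N|=2^{-N}|I_0|,\qquad\theta_*^N\leq r_N\leq2^{-N}.
\]
The times $t_N$ converge to some $t_\infty$ with $t_\infty-t_N\leq4r_N^2$, and the intervals shrink to a point $z_\infty$. By Lemma \ref{Lflow}, $u$ extends to time $t_\infty$ and
\begin{equation}\label{tail}
|\varphi(\cdot,t_\infty)-\varphi(\cdot,t_{N+1})|\leq2C_0r_{N+1}.
\end{equation}

\emph{Step 3. The choice of program.} At stage $N\geq1$, let $\varphi^i$ be the free boundary which would result from running $\Pi_i$. Let $J_N$ be the $1/N$-neighborhood of $I_N$. Call $i$ \emph{tame} if there is $g^i\in C^k(J_N)$ with
\[
|(g^i)^{(k)}|\leq N,\qquad|g^i-\varphi^i|\leq2C_0\theta_ir_N\quad\mbox{in }J_N.
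\]
Suppose that both indices are tame and let $g=g^1-g^2$. By \eqref{half}, $|g|\leq Cr_N$. By \eqref{amp2}, $|g(z_N^+)-g(z_N^-)|\geq\theta_*r_N$. The interpolation inequality on $J_N$ gives
\[
\|g'\|_\infty\leq C_k\Big(\frac{\|g\|_\infty}{|J_N|}+\|g\|_\infty^{1-1/k}\|g^{(k)}\|_\infty^{1/k}\Big)\leq CNr_N^{1-1/k}.
\]
Thus $\theta_*\leq CN|I_0|\,2^{-N}\theta_*^{-N/k}$. By \eqref{kk}, this is false for large $N$. So for large $N$ some index is not tame. We choose such an index whenever one exists, and any index otherwise.

If $\varphi(\cdot,t_\infty)$ were $C^k$ near $z_\infty$, then by \eqref{tail} it could serve as $g^i$ for the chosen index at every large stage. This is a contradiction.

Continue $u$ after $t_\infty$ by the standard rule. Only finitely many rules have been used. So the change of time $dt'=\Phi(b)\,dt$ is bi-Lipschitz, and it turns the equation into the one in the theorem, with the finitely many functions $\Phi/\Phi(b)$. Translate the free boundary point over $(z_\infty,t_\infty)$ to the origin and rescale. Then (i) and (iii) hold, and (ii) follows from \eqref{two} and Lemma \ref{Lflow}. \qed

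\end{document}
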